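# The discrepancy of random t-sparse set systems at every aspect ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Ezra–Lovett model, each of $n$ elements joins $t$ of $m$ sets at random. Ezra and Lovett proved that the hereditary discrepancy is $O(\sqrt{t\log t})$ when $m\ge n\ge t$. The recent proof of the Komlós conjecture gives $O(\sqrt t)$. We determine the order of both the discrepancy and the hereditary discrepancy for all $m,n$ and $t\le m/2$. We also find the leading constant of the discrepancy whenever it tends to infinity and $n\ge t$, and that of the hereditary discrepancy when in addition $m/n\to\infty$. For $n\ge m$ the discrepancy is $\Theta(1+2^{-n/m}\sqrt{nt/m})$, which settles for this model a problem left open by MacRury, Masařík, Pai and Pérez-Giménez.

## 1. Introduction

Let $A\in\{0,1\}^{m\times n}$ have independent columns, each uniform among the vectors with exactly $t$ ones. Its discrepancy is $\operatorname{disc}A=\min_{x\in\{\pm1\}^n}\|Ax\|_\infty$. Its hereditary discrepancy $\operatorname{herdisc}A$ is the largest discrepancy of a set of columns. We assume $1\le t\le m/2$ (see the final remark for larger $t$) and put
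$$p=t/m,\qquad \lambda=np,\qquad V=np(1-p).$$
Thus $\lambda$ is the average set size, and $V\le\lambda\le2V$. "Whp" means with probability tending to 1 as $m\to\infty$, uniformly over the stated range of $n,t$.

### Previous results

- Ezra and Lovett [EL] proved $\mathbb E\operatorname{herdisc}A=O(\sqrt{t\log t})$ for $m\ge n\ge t$. They also proved $\mathbb E\operatorname{disc}A=O(1)$ for $n\ge C\binom mt\log\binom mt$.
- The bound $\operatorname{disc}A=O(\sqrt t)$ was proved by Bansal and Meka [BM] for $t=\Omega((\log\log m)^2)$, and by Potukuchi [Po] for $m\ge n$.
- In 2026 Guo, Fang and Lu proved the Komlós conjecture; see [KL] for an account and an elementary proof. Hence $\operatorname{herdisc}A=O(\sqrt t)$ for every $t$-sparse set system.
- Franks and Saks [FS] proved $\operatorname{disc}A\le2$ whp for $n\ge Cm^3\log^2m$.
- MacRury, Masařík, Pai and Pérez-Giménez [MMPP] treated $t,\lambda\to\infty$. For $m\gg n$ they placed $\operatorname{disc}A$ between $\Omega(\sqrt{\lambda\log\min(m/n,\lambda)})$ and $O(\sqrt\lambda\log(m/n))$. Their upper bound improves to $O(\sqrt{\lambda\log(m/n)})$ when $\lambda\ge\log(m/n)(2+\log\lambda)^5$, and their bounds match when $t\ge(m/n)^{1+\varepsilon}$. For $m=O(n)$ they proved the lower bound $\Omega(2^{-n/m}\sqrt\lambda)$. They left a matching upper bound open, noting that nothing better than $O(\sqrt t)$ was known for $n^{1/3}/\log n\ll m\ll n$.

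Sharper results are known for matrices with *independent* entries. Altschuler and Niles-Weed [AN] treat Bernoulli entries with $n\ge Cm\log m$ and Poisson entries with $n\gg m$. The papers [APZ, PX, ALS] treat Gaussian or Rademacher entries with $n\asymp m$. These arguments use independence of the rows, which fails here.

### New results

For $n\le m$ put $L=\log(em/n)$. Define
$$
\Delta=\begin{cases}\min\Big\{n,\ \sqrt{\lambda L}+\dfrac{L}{\log(2+L/\lambda)}\Big\},&n\le m,\\[2mm] 1+2^{-n/m}\sqrt\lambda,&n>m.\end{cases}
$$

**Theorem 1 (the order, for all parameters).** Whp, with absolute implied constants,
$$\operatorname{disc}A=\Theta(\Delta),\qquad \operatorname{herdisc}A=\begin{cases}\Theta(\Delta),&n\le m,\\ \Theta(\sqrt t),&n>m.\end{cases}$$
For $n\le m$, the upper bound holds with probability at least $1-m^{-2}$, and also in expectation.

For the leading constant when $m\gg n$, let
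$$J(d)=\sup_\theta\{\theta d-\lambda(\cosh\theta-1)\}=d\operatorname{arsinh}(d/\lambda)-\sqrt{d^2+\lambda^2}+\lambda .$$

**Theorem 2 (many sets).** Suppose $n\ge t$ and $m/n\to\infty$. Let $d_*>0$ solve $J(d_*)=\log(m/n)$. If $d_*\to\infty$, then both $\operatorname{disc}A/d_*$ and $\operatorname{herdisc}A/d_*$ tend to 1 in probability.

For example, $d_*\sim\sqrt{2\lambda\log(m/n)}$ when $\lambda\gg\log(m/n)$.

Let $G(u)=\mathbb P(|g|\le u)$ for a standard Gaussian $g$, and define $\kappa$ by $G(\kappa)=2^{-n/m}$.

**Theorem 3 (many elements).** For every $\varepsilon\in(0,1)$ there is a constant $V_0$ such that, if $n\ge\varepsilon m$ and $V\ge V_0$, then whp
$$(1-\varepsilon)\kappa\sqrt V-\tfrac12\ \le\ \operatorname{disc}A\ \le\ (1+\varepsilon)\kappa\sqrt V+5 .$$
If also $(1+\varepsilon)\kappa\sqrt V\le1$ and $V\ge(\log m)^{2001}$, then whp $\operatorname{disc}A\le1$ for even $n$, and $\operatorname{disc}A\le2$ for odd $n$.

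In particular, for $n\ge m$ and $t\to\infty$, the discrepancy is bounded exactly when
$$n\ge\tfrac12m\log_2(t\log t)-O(m).$$
Also, the Franks–Saks bound of 2 already holds for $n\ge m(\log m)^{O(1)}$. We have not optimized exponents, and the proof of Theorem 3 gives no efficient algorithm. The Komlós theorem is used only for the upper bound on $\operatorname{herdisc}A$ when $n>m$.

**Method.** The main work is the upper bound in Theorem 3. Following Talagrand [T] and Perkins and Xu [PX], we add rows one at a time and track a measure on the surviving colourings. Sparsity and the fixed column sums require three further ingredients:

1. a local limit theorem that holds for a single typical row;
2. colouring-dependent targets, which keep the sum of the unexposed rows under control;
3. skipping a few rows and repairing them at the end, using sparseness of small subsystems as in [EL].

## 2. Tools

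We use the inequalities of Chernoff, Bernstein, Azuma and McDiarmid. We also use Hoeffding's theorem that a hypergeometric variable has moment generating function at most that of the corresponding binomial variable. Write $\varphi_W$ for the density of $N(0,W)$; it is $O(1/W)$-Lipschitz. The function $G$ is concave on $[0,\infty)$.

**(F1) Local limit theorem** (Platonov; see [Pi]). If $S$ is a signed sum of independent Bernoulli variables and has variance $W$, then $\mathbb P(S=z)=\varphi_W(z-\mathbb ES)+O(1/W)$, uniformly in $z\in\mathbb Z$.

**(F2) Concentration on the cube** [BLM, Chapter 5]. Suppose $F:\{0,1\}^d\to\mathbb C$ satisfies $\sum_j|F(a)-F(a^{(j)})|^2\le v$ for all $a$, where $a^{(j)}$ is $a$ with bit $j$ flipped. Then for uniform $a$, $\mathbb P(|F-\mathbb EF|>u)\le4e^{-cu^2/v}$.

**(F3) A Gaussian inequality.** Let $Q_u(r)=\mathbb P(|g|\le u,|g'|\le u)$ for standard Gaussians with correlation $r$. Let
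$$I(r)=\tfrac{1+r}2\log(1+r)+\tfrac{1-r}2\log(1-r).$$
Then for all $u>0$ and $|r|\le1$,
$$Q_u(r)\le G(u)^2\exp\big(I(r)\log_2(1/G(u))\big).$$
This is [ALS, Lemma 3.4], with the constraint density tending to capacity. Note that $I(r)\ge r^2/2$. Also, $I$ is $\frac12$-Hölder, because $I'=\operatorname{artanh}\in L^2[-1,1]$.

**(F4) Partial colouring** [LM]. Let $v_i\in\mathbb R^j$, $x\in[-1,1]^j$ and $c_i\ge0$, with $\sum_ie^{-c_i^2/16}\le j/16$. Then some $x'\in[-1,1]^j$ has at least $j/2$ coordinates in $\{\pm1\}$ and satisfies $|\langle v_i,x'-x\rangle|\le c_i\|v_i\|_2$ for all $i$.

**(F5) Negative association** [JP]. Let $Y_1,\dots,Y_m$ be the row sums of a fixed set of columns of $A$. If the nonnegative functions $f_i$ are all increasing or all decreasing, then $\mathbb E\prod f_i(Y_i)\le\prod\mathbb Ef_i(Y_i)$.

## 3. The regime $m\ge n$

For $k\le n\le m$ put
$$\ell_k=\log\frac{em}k,\quad \psi_k=pk+\frac{\ell_k}{\log(2+\ell_k/(pk))},\quad \Delta_k=\sqrt{pk\ell_k}+\frac{\ell_k}{\log(2+\ell_k/(pk))}.$$
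Since $pk\ge e^{1-\ell_k}$, we have $\Delta_k=\Omega(1)$.

**Proposition 4.** With probability at least $1-m^{-2}$, for every $k\le n$, every set of at most $k$ columns has discrepancy $O(\Delta_k)$.

*Proof.* A fixed $j\times j$ submatrix has at least $js$ ones with probability at most $(epj/s)^{js}$. Take $s=C_1\psi_j$ with $C_1\ge10$ a large constant. Then $s/(epj)\ge\sqrt{2+\ell_j/(pj)}$, so the probability is at most $e^{-5j\ell_j}$. There are at most $e^{2j\ell_j}$ such submatrices, and $j\ell_j\ge\log m$. So with probability at least $1-m^{-2}$,
$$\text{for all }j\le n,\text{ every }j\times j\text{ submatrix has at most }C_1j\psi_j\text{ ones.}\tag{1}$$

The rest is deterministic and the same for each $k$, so we write it for $k=n$. We iterate (F4) from the zero vector, protecting large rows as in [BF, Po]. Call a coordinate *live* if it is not yet $\pm1$.

Suppose $j\ge64$ coordinates are live. Call a row *heavy* if it has more than $64C_1\psi_j$ live ones. By (1), at most $j/64$ rows are heavy. Use $c_i=0$ for these and $c_i=4\sqrt{\log(64m/j)}$ for the others. Heavy rows do not change in this round, and the others change by $O(\sqrt{\psi_j\ell_j})$. When fewer than 64 coordinates are live, round them arbitrarily.

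Put $r=\log(n/j)$, so that $pj=\lambda e^{-r}$ and $\ell_j=L+r$. Each round increases $r$ by at least $\log2$. Let $r_0=\max\{0,\log(\lambda/L)\}$. Rounds with $r<r_0$ occur only if $\lambda>L$. They contribute at most
$$C\sum_r\Big(\sqrt{\lambda e^{-r}(L+r)}+L+r\Big)=O\big(\sqrt{\lambda L}+L(1+r_0)^2\big)=O(\sqrt{\lambda L}).$$

For $r\ge r_0$ we have $\psi_j=O(\Delta_n)$:

- If $\lambda\le L$, the logarithm in $\psi_j$ is at least $\max\{r,\log(2+L/\lambda)\}$. So $\psi_j\le\lambda+L/\log(2+L/\lambda)+1$.
- If $\lambda>L$, it is at least $\max\{r-r_0,\log2\}$, and $pj\le L$. So $\psi_j=O(L+r_0)=O(\sqrt{\lambda L})$.

During these later rounds a row does not change until it first fails to be heavy. It then has $O(\Delta_n)$ live ones, so its total subsequent change is $O(\Delta_n)$. ∎

**Lemma 5.** Let $Y$ be a sum of $\lfloor n/2\rfloor$ independent steps, each equal to $1$ with probability $p(1-p)$, to $-1$ with the same probability, and to $0$ otherwise. Then
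$$\mathbb P(\operatorname{disc}A<d)\le2^n\exp(-m\,\mathbb P(Y\ge d)).$$

*Proof.* Fix $x$. Replacing $x$ by $-x$ if necessary, assume that at least half its coordinates are $+1$. Apply (F5) first to the columns with $x_j=1$, conditionally on the others, and then to the remaining columns. This gives
$$\mathbb P\big((Ax)_i<d\text{ for all }i\big)\le\mathbb P\big((Ax)_1<d\big)^m.$$
The variable $(Ax)_1$ stochastically dominates $Y$. Sum over $x$. ∎

### Proof of Theorem 2

Put $\ell=\log(m/n)=L-1$ and $v=L/\lambda$. Since $J'(d)=\operatorname{arsinh}(d/\lambda)$ is increasing and concave for $d\ge0$, we have $\frac12dJ'(d)\le J(d)\le dJ'(d)$. Inverting gives $d_*\asymp\Delta_n$. Hence $d_*\to\infty$ implies $\log(2+v)=o(L)$.

From $t\le n$ we get $\lambda\le ne^{1-L}$, so eventually $\log n\ge L/2$. It follows that $n\to\infty$ and $d_*=o(n)$. Also $p\to0$. Fix $\varepsilon\in(0,1/2)$.

*Lower bound.* Let $d=(1-\varepsilon)d_*$ and $\sinh\theta=d/\lambda$. Then $p\cosh\theta\le p+d/n\to0$, so
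$$\log\mathbb Ee^{\theta Y}=(1+o(1))\lambda(\cosh\theta-1).$$
Under the law tilted by $e^{\theta Y}$, the variable $Y$ has mean $(1+o(1))d$ and variance at most $\lambda\cosh\theta\le\lambda+d=o(d^2)$. Apply Chebyshev's inequality and undo the tilt. Since $\theta d\le2J(d)$ and $J(d)\le(1-\varepsilon)\ell$, we obtain
$$\mathbb P\big(Y\ge(1-2\varepsilon)d_*\big)\ge\tfrac12e^{-(1+o(1))J(d)}\ge2n/m .$$
Lemma 5 gives $\operatorname{disc}A\ge(1-2\varepsilon)d_*$ with probability tending to 1.

*Upper bound.* We use the pigeonhole argument of Beck and Spencer (see [S]). Let $d=(1+\varepsilon)d_*$, and let $x$ be uniform in $\{\pm1\}^n$. For $S\subseteq[n]$, let $b^S_i(x)$ be the integer nearest to $\frac1{2d}\sum_{j\in S}A_{ij}x_j$. By symmetry of the signs outside $S$,
$$\max_S\mathbb E_x\|b^S(x)\|_1\le2\sum_i\sum_{l\ge1}\mathbb P_x\big(|(Ax)_i|\ge ld\big).$$
By Chernoff's bound and convexity of $J$, the right side has expectation at most $4m\sum_{l\ge1}e^{-l(1+\varepsilon)\ell}\le8ne^{-\varepsilon\ell}$. So with probability tending to 1 it is at most $M/2$, where $M=ne^{-\varepsilon\ell/2}$.

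Assume this and fix any $S$. At least half of all $x$ have $\|b^S(x)\|_1\le M$. There are at most $(3em/M)^M\le e^{3M\ell}$ such integer vectors. So $b^S$ is constant on a set $X$ of density at least $e^{-u}$, where $u=1+3M\ell$.

By McDiarmid's inequality, $X$ and $-X$ are within Hamming distance $\sqrt{2nu}$. Since $\log n\ge L/2$, this is eventually at most $k:=\lfloor ne^{-\varepsilon L/6}\rfloor$. Thus for some $x,x'\in X$, the vector $(x-x')/2$ colours all but at most $k$ elements of $S$, with discrepancy at most $d$. Proposition 4 colours the rest, so $\operatorname{herdisc}A\le d+O(\Delta_k)$.

It remains to check that $\Delta_k=o(\Delta_n)$. Put $\beta(v)=v^{-1/2}+1/\log(2+v)$ and $r=\log(n/k)\sim\varepsilon L/6$. Then $\Delta_n=L\beta(v)$ and $\Delta_k\le2L\beta(e^rv)$. Clearly $(e^rv)^{-1/2}=o(\beta(v))$. The term $1/\log(2+e^rv)$ is also $o(\beta(v))$. Indeed, if $v\le e^{-r/2}$ then $\beta(v)\ge e^{r/4}$. Otherwise the term is at most $2/r=o(1/\log(2+v))$. ∎

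## 4. Exposing the rows

We expose the rows in the order $a_m,a_{m-1},\dots,a_1$. Let $\mathcal F_k=\sigma(a_m,\dots,a_{k+1})$, and write $\mathbb E_k,\mathbb P_k$ for conditioning on $\mathcal F_k$. The vector $R_k=a_1+\dots+a_k$ is $\mathcal F_k$-measurable, because $R_m=t\mathbf 1$.

With products of vectors taken coordinatewise, put for $k\ge2$
$$q_k=R_k/k,\qquad w_k=q_k(\mathbf 1-q_k),\qquad u_k=\tfrac k{k-1}w_k,\qquad W_k=\|w_k\|_1,\qquad U_k=\|u_k\|_1 .$$
Given $\mathcal F_k$, the unexposed parts of the columns are independent and uniform subject to their sums. In particular, the entries of $a_k$ are independent Bernoulli variables with means $q_k(j)$. Note that $u_m$ is a constant vector and $U_m=Vm/(m-1)$.

**Lemma 6.** Let $2\le k\le l\le m$, $z\in\{\pm1\}^n$ and $0<\gamma\le1$. On the event $U_l\le2V$,
$$\mathbb P_l\big(|\langle u_k-u_l,z\rangle|\ge\gamma V\big)\le2e^{-\gamma^2kV/16}.$$

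*Proof.* Condition on $\mathcal F_l$ and fix a column $j$. The variable $R=R_k(j)$ is hypergeometric. The quantity $ku_k(j)=R(k-R)/(k-1)$ is a 1-Lipschitz function of $R\in\{0,\dots,k\}$. Since $u_k(j)=\mathbb P_k(a_1(j)=1,a_2(j)=0)$, we have $\mathbb E_lu_k(j)=u_l(j)$.

Let $R'$ be an independent copy of $R$. For $|s|\le1$, symmetrization and Hoeffding's comparison give
$$\mathbb E_le^{sk(u_k(j)-u_l(j))}\le\mathbb E_l\cosh(s(R-R'))\le\big(1+2w_l(j)(\cosh s-1)\big)^k\le e^{2ks^2u_l(j)}.$$
Multiply over the columns and take $s=\pm\gamma/8$. ∎

### The lower bound in Theorem 3

Since $n\ge\varepsilon m$, the number $\kappa$ is bounded in terms of $\varepsilon$, and $\kappa\asymp_\varepsilon2^{-n/m}$. Let $D=\lfloor(1-\varepsilon)\kappa\sqrt V-\frac12\rfloor$. We may assume $D\ge0$. This forces $2^{n/m}=O_\varepsilon(\sqrt n)$, so $n=O_\varepsilon(m\log m)$.

By Lemma 6 with $l=m$ and $z=\mathbf 1$, whp $W_k\ge(1-\varepsilon/2)V$ for all $k>\sqrt m$. When this inequality holds, (F1) gives, for every $x$,
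$$\mathbb P_k(|\langle a_k,x\rangle|\le D)\le G((1-\varepsilon/2)\kappa)+O(\kappa/\sqrt V)\le2^{-n/m-\varepsilon'} .$$
Here $\varepsilon'>0$ depends only on $\varepsilon$, and $V_0$ is large. Multiply over $k>\sqrt m$ and sum over $x$:
$$\mathbb P(\operatorname{disc}A\le D)\le o(1)+2^{n-(m-\sqrt m)(n/m+\varepsilon')}=o(1).$$
So whp $\operatorname{disc}A\ge D+1$, as required. ∎

## 5. A local limit theorem for one typical row

A *target* is a function $h:\{\pm1\}^n\times\mathbb Z\to[0,1]$ such that each $h(x,\cdot)$ sums to 1 on the even integers and to 1 on the odd integers. Parity matters because $\langle a,x\rangle\equiv\|a\|_1\pmod 2$ for all $x$.

**Lemma 7.** Let $H$ be sufficiently large. Let $a$ have independent Bernoulli entries with variances $w_j$, where $W=\sum w_j\in[H^{20},e^H]$. Let $\mu$ be a probability measure on $\{\pm1\}^n$ with
$$\mu^{\otimes2}\{(x,y):|\langle w,xy\rangle|>H^{-8}W\}\le e^{-H^2}.$$
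Fix a target $h$, and for $b\in\{0,1\}$ put
$$M_b=2\,\mathbb E_{x\sim\mu}\sum_{z\equiv b}h(x,z)\,\mathbb P_a(\langle a,x\rangle=z).$$
Then with probability at least $1-e^{-H}$ over $a$,
$$\mathbb E_{x\sim\mu}h(x,\langle a,x\rangle)=M_b+O\big(1/(H\sqrt W)\big),\qquad\text{where } b\equiv\|a\|_1 \pmod 2.$$

*Proof.* Fix $b$ and define
$$g_{a,\theta}(x)=\sum_{z\equiv b}h(x,z)e^{i\theta(\langle a,x\rangle-z)},\qquad F_\theta(a)=\mathbb E_{x\sim\mu}\,g_{a,\theta}(x).$$
Both have modulus at most 1. If $\|a\|_1\equiv b$, the quantity to be estimated equals $\frac1\pi\int_{-\pi/2}^{\pi/2}F_\theta(a)\,d\theta$. We have
$$|\mathbb Ee^{i\theta a_j}|\le\exp(-2w_j\sin^2(\theta/2)).\tag{2}$$
By (2) and Fourier inversion, $\frac1\pi\int_{-\pi/2}^{\pi/2}\mathbb EF_\theta\,d\theta=M_b+O(e^{-W})$. It remains to control $F_\theta-\mathbb EF_\theta$. Put $\theta_0=H/\sqrt W$.

*High frequencies: $\theta_0\le|\theta|\le\pi/2$.* If $|\langle w,xy\rangle|\le W/2$, the coordinates where $x$ and $y$ differ carry variance at least $W/4$. Hence by (2),
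$$\mathbb E|F_\theta|^2\le\mathbb E_{x,y\sim\mu}\big|\mathbb E_ae^{i\theta\langle a,x-y\rangle}\big|\le e^{-H^2}+e^{-\frac W2\sin^2\theta}\le2e^{-H^2/5}.\tag{3}$$

*Low frequencies: $|\theta|\le\theta_0$.* Let $a'$ be an independent copy of $a$, and let $K=\{j:a_j\ne a'_j\}$. Each $j$ lies in $K$ independently with probability $2w_j$. With probability $1-O(e^{-cH^2})$,
$$|K|\le3W\qquad\text{and}\qquad\mathbb E_{x,y\sim\mu}\Big|\sum_{j\in K}x_jy_j\Big|\le4H^{-8}W.\tag{4}$$
To see the second bound, consider the pairs for which the sum exceeds $3H^{-8}W$ in absolute value. By the hypothesis and Bernstein's inequality, their expected $\mu^{\otimes2}$-measure is at most $2e^{-H^2}$. By Markov's inequality, their measure is at most $H^{-8}/3$ with the stated probability.

Condition on a set $K$ satisfying (4) and on $a$ outside $K$. Each of $a,a'$ is then uniform on the same cube $\{0,1\}^K$. Flipping $a_j$ multiplies $g_{a,\theta}(x)$ by $\cos\theta\pm ix_j\sin\theta$. So at every point of this cube,
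$$
\begin{aligned}
\sum_{j\in K}|F_\theta(a)-F_\theta(a^{(j)})|^2&\le\theta^4|K|+2\theta^2\sum_{j\in K}\big|\mathbb E_{x\sim\mu}\, x_jg_{a,\theta}(x)\big|^2\\
&\le\theta^4|K|+2\theta^2\,\mathbb E_{x,y\sim\mu}\Big|\sum_{j\in K}x_jy_j\Big|\ \le\ 9H^{-6}.
\end{aligned}
$$
By (F2), $\mathbb P(|F_\theta(a)-F_\theta(a')|>H^{-2})=O(e^{-cH^2})$. Jensen's inequality in $a'$ now gives
$$\mathbb E\big(|F_\theta-\mathbb EF_\theta|-H^{-2}\big)_+=O(e^{-cH^2}).\tag{5}$$

By (3) and (5), $\int_{-\pi/2}^{\pi/2}|F_\theta-\mathbb EF_\theta|\,d\theta$ is at most $2\theta_0H^{-2}$ plus a nonnegative variable of mean $O(e^{-cH^2})$. That variable exceeds $1/(H\sqrt W)$ with probability at most $e^{-H}/2$. Take a union bound over the two values of $b$. ∎

## 6. The upper bound in Theorem 3

**Proposition 8.** Fix $\eta\in(0,1)$, and let $V$ be sufficiently large in terms of $\eta$. Let $n$ be even, and let $D$ be an integer such that
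$$1\le D\le\sqrt V/\eta,\qquad \alpha:=\log_2\frac1{G(D/\sqrt V)}\le\frac nm-\eta .$$
Put $H=V^{1/1000}$. Put $D^*=1$ if $D=1$, and $D^*=D+1+D/H$ otherwise. Then whp $\operatorname{disc}A\le D^*+2$. If $H\ge\log^2m$, then whp $\operatorname{disc}A\le D^*$.

*Deduction of Theorem 3.* Take $D=\lceil(1+\varepsilon/2)\kappa\sqrt V\rceil$. Since $\kappa$ is bounded, $G((1+\varepsilon/2)\kappa)\ge2^{2\eta}G(\kappa)$ for some $\eta=\eta(\varepsilon)>0$. Decreasing $\eta$ if necessary, we can apply Proposition 8 to $A$ if $n$ is even, and to $A$ minus one column if $n$ is odd. Restoring that column costs at most 1. If $D\ge2$, then $D\le3\kappa\sqrt V$, so $D/H\le\varepsilon\kappa\sqrt V/2$. All the upper bounds in Theorem 3 follow. ∎

The rest of this section proves Proposition 8. Implied constants may depend on $\eta$.

### 6.1 The process

There are two cases.

- In the *dense case* $H\ge\log^2m$, put $k_0=1$ and $N=0$.
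- In the *sparse case* $H<\log^2m$, put $k_0=\lceil mV^{-10}\rceil$ and $N=\lfloor mV^{-12}\rfloor$.

In both cases $k_0\sqrt V\to\infty$, $7NV\le k_0$ and $1+\log_2(m/k_0)\le H$.

Put $k_1=m$ if $n\ge mH^{30}$, and $k_1=\lceil mH^{-22}\rceil$ otherwise. Step $k$ exposes $a_k$. *Phase I* consists of the steps $m\ge k>k_1$, and *Phase II* of the steps $k_1\ge k>k_0$. A step is *wide* if it is in Phase I and $D\ge2$; otherwise it is *narrow*. Put $D_k=D$ in Phase I and $D_k=1$ in Phase II.

For each colouring $x$ we maintain an $\mathcal F_k$-measurable weight $\omega_k(x)\ge0$ and a real number $s_k(x)$. Initially $s_m=0$, and $\omega_m$ is the uniform probability measure on $\{x:\sum_jx_j=0\}$. Write $Z_k=\sum_x\omega_k(x)$ and $\mu_k=\omega_k/Z_k$. Only colourings of positive weight are considered.

Step $k$ uses a *centre* $c_k(x)$ and a target $h_k$.

- **Wide step.** Put $c_k=s_k/k$. On each parity class, $h_k(x,\cdot)$ is the law of the point of that class nearest to a uniform point of $[c_k-D,c_k+D]$.
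- **Narrow step.** Put $c_k=0$ if $D=1$, and $c_k=s_{k_1}/k_1$ otherwise. On each parity class, $h_k(x,\cdot)$ is the point mass at the unique $z$ with $s_k-z-(k-1)c_k\in(-1,1]$.

Define
$$\pi_k=\frac{G(D_k/\sqrt V)}{D_k}\asymp V^{-1/2},\qquad f_k(x)=\frac{h_k(x,\langle a_k,x\rangle)}{\pi_k},\qquad X_k=\mathbb E_{x\sim\mu_k}f_k(x).$$

- If $X_k\ge\frac12$, **accept** the row: set $\omega_{k-1}=\omega_kf_k$ and $s_{k-1}=s_k-\langle a_k,x\rangle$.
- Otherwise **skip** it: set $\omega_{k-1}=\omega_k$ and $s_{k-1}=s_k-c_k$.

Between the phases, set to zero the weight of every $x$ with $\max_{k\ge k_1}|c_k(x)|>D/H$, unless this would remove all the weight. We call this *pruning*. By construction, $Z_k>0$ at all times.

We record some elementary properties. During the narrow steps, $s_k-kc_k\in(-1,1]$ by induction, so their targets satisfy $|z-c_k|<2$. In every step, $h_k\le1/D_k$, and $h_k(x,\cdot)$ is supported on $|z-c_k|\le D_k+1$.

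In a wide step, $h_k(x,\cdot)$ has mean exactly $c_k$ on each parity class, because the rounding error is 2-periodic with mean zero. Also, in a wide step,
$$c_{k-1}-c_k=-\frac{\langle a_k,x\rangle-c_k}{k-1}\ \text{ if the row is accepted},\qquad c_{k-1}=c_k\ \text{ if it is skipped}.\tag{6}$$
Hence always $|c_k|\le(D+1)(1+\log(m/k_1))\le V$.

### 6.2 Regular steps

Put $\rho(x,y)=\langle x,y\rangle/n$ and $r_k(x,y)=\langle w_k,xy\rangle/W_k=\langle u_k,xy\rangle/U_k$. Call step $k$ *regular* if the following $\mathcal F_k$-measurable conditions hold.

- **(R1)** At most $N$ rows have been skipped so far, and they contain at most $6NV$ ones in total.
- **(R2)** $V/4\le W_k\le2V$.
- **(R3)** $\mu_k^{\otimes2}(|r_k|>H^{-8})\le e^{-H^2}$.

Under (R1), $|\langle R_k,x\rangle-s_k(x)|\le7NV\le k$, so $|\langle q_k,x\rangle-c_k(x)|\le2$. This gives the following coupling.

**(∗)** On each parity class, $h_k(x,\cdot)$ can be coupled within distance $O(1)$ to the uniform law on $\langle q_k,x\rangle+[-D_k,D_k]$.

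By (F1) and (∗), in a regular step and for either parity $b$,
$$\frac2{\pi_k}\sum_{z\equiv b}h_k(x,z)\,\mathbb P_k(\langle a_k,x\rangle=z)=\frac{G(D_k/\sqrt{W_k})}{G(D_k/\sqrt V)}+O(V^{-1/2}).\tag{7}$$
The ratio is at least $1/\sqrt2$, by (R2) and concavity. So Lemma 7 gives
$$\mathbb P_k(\text{row $k$ is skipped})\le e^{-H}\quad\text{in every regular step.}\tag{8}$$
The number of skipped regular steps is therefore dominated by $\operatorname{Bin}(m,e^{-H})$. In both cases it is at most $N$ whp.

In the sparse case, $N$ fixed rows contain more than $3N\lambda$ ones with probability at most $e^{-N\lambda}$. There are at most $(6V^{12})^N$ choices of these rows. So whp any $N$ rows contain at most $6NV$ ones. In both cases we conclude:
$$\text{whp, (R1) holds at every time at which all earlier steps were regular.}\tag{9}$$

### 6.3 Phase I

Assume $n<mH^{30}$. Since $V\le n$, we have $m\ge H^{970}$ and $n\le m^2$. Define, before pruning,
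$$\Phi_k=\sum_{x,y}\omega_k(x)\omega_k(y)\,e^{(n-\alpha(m-k))I(\rho(x,y))},\qquad \delta_k=H^{-80}\exp\Big(\frac{7(m-k)}{\eta m}\Big)=O(H^{-80}).$$
Call a time $k\in[k_1,m]$ *good* if (R1) holds and
$$\text{(a) }\|u_k-u_m\|_1\le H^{-400}V,\qquad\text{(b) }\Phi_k\le e^{mH^{-80}},\qquad\text{(c) }Z_k\ge e^{-m\delta_k}.$$

By (a), at a good time $W_k=V(1+O(H^{-400}))$ and $r_k=\rho+O(H^{-400})$. Since $n-\alpha m\ge\eta m$, conditions (b) and (c) give
$$\mathbb E_{\mu_k^{\otimes2}}\,e^{\eta m\rho^2/2}\le\Phi_k/Z_k^2\le e^{3m\delta_k}.$$
Jensen's and Markov's inequalities then yield
$$\mathbb E_{\mu_k^{\otimes2}}\,\rho^2\le6\delta_k/\eta,\qquad\mu_k^{\otimes2}(|\rho|>H^{-9})\le e^{-\eta mH^{-18}/4}.\tag{10}$$
In particular, a Phase I step taken at a good time is regular.

**Lemma 9.** At a good time $k>k_1$, with $\rho=\rho(x,y)$:

1. $\mathbb E_kf_k(x)=1+O(H^{-400})$.
2. $\mathbb E_kf_k(x)f_k(y)\le\exp(\alpha I(\rho)+H^{-90})$.
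3. If $|\rho|\le\frac12$, then $\mathbb E_kf_k(x)f_k(y)\le1+\rho^2+H^{-90}$.
4. In a wide step, $\mathbb E_k\big[f_k(x)(\langle a_k,x\rangle-c_k(x))\big]=O(D/\sqrt V)$.

*Proof.* Write $W=W_k$, $r=r_k(x,y)$ and $u=D/\sqrt W$. By concavity, $G(u)=2^{-\alpha}(1+O(H^{-400}))$. Part 1 follows from (7). Note also that $\alpha=O(\log V)$.

Suppose first that $1-|r|\ge H^{-200}$. Write $\langle a_k,x\rangle=S+T$ and $\langle a_k,y\rangle=S-T$, splitting the coordinates according to whether $x_j=y_j$. Given $\mathcal F_k$, the variables $S,T$ are independent, with variances $W(1\pm r)/2$. By (F1), their joint mass function equals the product of the corresponding Gaussian densities up to $O(W^{-3/2}/(1-|r|))$. The Lipschitz constant of that product obeys the same bound.

Thus, for $z\equiv z'\pmod 2$, the probability that $(S+T,S-T)=(z,z')$ is, up to this error, twice a bivariate Gaussian density. That density has means $\langle q_k,x\rangle,\langle q_k,y\rangle$, variances $W$ and correlation $r$. Sum over both parity classes and use (∗):
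$$\mathbb E_kf_k(x)f_k(y)=\frac{2\cdot2\cdot Q_u(r)}{(2D)^2\pi_k^2}+O(H^{-300})=2^{2\alpha}Q_u(r)+O(H^{-300}).$$
Part 2 in this case follows from (F3) and the Hölder continuity of $I$. For part 3, conditioning on one Gaussian gives
$$Q_u(r)\le G(u)\,G\big(u/\sqrt{1-r^2}\big)\le G(u)^2/\sqrt{1-r^2},$$
and $(1-r^2)^{-1/2}\le1+r^2$ for $r^2\le\frac12$.

Now suppose $1-|r|<H^{-200}$. Since $f_k\le2^\alpha$, part 1 gives $\mathbb E_kf_k(x)f_k(y)\le e^{\alpha I(1)}(1+O(H^{-400}))$. As $I(1)-I(\rho)=O(H^{-100})$, part 2 follows here too.

For part 4, fix a parity class and put $v=z-c_k$. By (F1),
$$\sum_zh_k(x,z)\,v\,\mathbb P_k(\langle a_k,x\rangle=z)=\sum_zh_k(x,z)\,v\,\varphi_W(v)+O(D/V).$$
Since $\sum_zh_k(x,z)v=0$, we may replace $v\varphi_W(v)$ by $v(\varphi_W(v)-\varphi_W(0))$. This function is odd and $O(D/V)$-Lipschitz on $[-2D,2D]$. Comparison with the uniform law on $[-D,D]$ shows that the sum is $O(D/V)$. Divide by $\pi_k$. ∎

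**Lemma 10.** Whp every time $k\in[k_1,m]$ is good.

*Proof.* Stop the process at the first time that is not good. We show that whp all four conditions hold up to and including the stopping time, so that no stopping occurs. Condition (R1) follows from (9).

*(a).* Use Lemma 6 and a union bound over $z$ and $k$. The failure probability is at most $m2^{n+1}e^{-H^{200}k_1/16}=o(1)$.

*(b).* For fixed $x$, at most $2^ne^{-nI(\rho)}$ vectors $y$ have overlap $\rho$ with $x$. At least $2^n/(n+1)$ vectors have sum zero. So $\Phi_m\le(n+1)^2$. At a good time, Lemma 9(2) and (8) give
$$\mathbb E_k\Phi_{k-1}\le(e^{H^{-90}}+e^{-H})\Phi_k\le e^{2H^{-90}}\Phi_k .$$
By the maximal inequality for nonnegative supermartingales, whp $\Phi_k\le m(n+1)^2e^{2mH^{-90}}$ up to the stopping time. This implies (b), since $mH^{-80}\ge m^{0.9}$.

*(c).* Let $\xi_k=\min\{1,\log(Z_{k-1}/Z_k)\}\in[-1,1]$. Whether the row is accepted or skipped,
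$$\xi_k\ge(X_k-1)-(X_k-1)^2 .$$
At a good time, Lemma 9 and (10) give $\mathbb E_k(X_k-1)^2\le6\delta_k/\eta+2H^{-90}$. Here the pairs with $|\rho|>\frac12$ contribute at most $Ve^{-H^2}$ to $\mathbb E_kX_k^2$. Hence $\mathbb E_k\xi_k\ge-7\delta_k/\eta$. By Azuma's inequality, whp up to the stopping time,
$$\log Z_k\ge-\sum_{i>k}\frac{7\delta_i}\eta-m^{2/3}\ge-m(\delta_k-\delta_m)-m^{2/3}\ge-m\delta_k .$$
We used $m(\delta_{i-1}-\delta_i)\ge7\delta_i/\eta$ and $m\delta_m\ge m^{0.9}$. ∎

**Lemma 11.** Whp the colourings with $\max_{k\ge k_1}|c_k(x)|>D/H$ carry at most half of the weight at the end of Phase I.

*Proof.* We may assume $D\ge2$. Let $\hat c_k(x)$ be $c_k(x)$, frozen when its absolute value first exceeds $D/H$. Put
$$\theta=\frac{k_1}{32HD},\qquad\Psi_k^\pm=\sum_x\omega_k(x)e^{\pm\theta\hat c_k(x)}.$$
By (6), each increment $v$ of the exponent satisfies $|v|\le2D\theta/(k-1)\le1$, so $e^v\le1+v+v^2$. At a good time, Lemma 9(1), Lemma 9(4) and (8) therefore give
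$$\mathbb E_k\Psi^\pm_{k-1}\le\exp\Big(H^{-90}+\frac{8\theta^2D^2}{(k-1)^2}\Big)\Psi_k^\pm .$$
The weight in question is at most $e^{-\theta D/H}(\Psi^+_{k_1}+\Psi^-_{k_1})$. Restricted to the event that all times are good, its expectation is at most
$$2\exp\Big(mH^{-90}+\frac{16\theta^2D^2}{k_1}-\frac{\theta D}H\Big)\le2\exp\Big(mH^{-90}-\frac{mH^{-24}}{64}\Big)=o(e^{-m\delta_{k_1}}).$$
Apply Markov's inequality, (c) and Lemma 10. ∎

By (a), (10) and Lemma 11, whp the measure after pruning satisfies
$$\mu_{k_1}^{\otimes2}\big(|\langle u_{k_1},xy\rangle|>3H^{-9}V\big)\le e^{-H^3k_1}.\tag{11}$$
This also holds when $n\ge mH^{30}$. In that case $k_1=m$, nothing is pruned, and Hoeffding's inequality gives $\mu_m^{\otimes2}(|\rho|>H^{-9})\le2e^{-nH^{-18}/4}$.

### 6.4 Phase II

Now $u_k$ may be far from constant. We compare it with its value at the time when twice as many rows remained.

By Lemma 6, whp $V/2\le U_k\le2V$ for all $k>k_0$. This gives (R2). For $k_0<k<k_1$, put $k^+=\min\{2k,k_1\}$ and
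$$B_k=\{(x,y):|\langle u_k-u_{k^+},xy\rangle|\ge H^{-10}V\}.$$
The measure $\mu_{k^+}$ is $\mathcal F_{k^+}$-measurable. So Lemma 6 and Markov's inequality give
$$\mathbb P\big(\mu_{k^+}^{\otimes2}(B_k)>e^{-H^3k},\ U_{k^+}\le2V\big)\le2e^{H^3k-H^{980}k/16}\le e^{-k\sqrt V}.$$
The sum over $k>k_0$ is $o(1)$. Assume from now on that none of these events occurs and that (11) holds.

Fix a step $k$ of Phase II. Consider the chain $k,k^+,(k^+)^+,\dots$, which reaches $k_1$ after at most $H$ links. Each step of the process satisfies $\mu_{i-1}\le(2/\pi_i)\mu_i\le V\mu_i$ pointwise. So for each member $l<k_1$ of the chain,
$$\mu_k^{\otimes2}(B_l)\le V^{4l}e^{-H^3l}\le e^{-H^3/2}.$$
Likewise, the set in (11) has $\mu_k^{\otimes2}$-measure at most $V^{2k_1}e^{-H^3k_1}\le e^{-H^3/2}$. The union of all these sets has measure at most $e^{-H^2}$. Outside it,
$$|r_k|\le\frac{3H^{-9}V+H\cdot H^{-10}V}{V/2}\le H^{-8}.$$
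This is (R3). By (9) and induction, whp every step is regular and at most $N$ rows are skipped.

Choose any $x$ with $\omega_{k_0}(x)>0$. Its centres are at most $D/H$ in absolute value, and they vanish if $D=1$. Hence every accepted row satisfies $|\langle a_k,x\rangle|\le D^*$.

In the dense case no row is skipped, and only $a_1$ remains. Then $\langle a_1,x\rangle=s_1(x)$, which the last narrow step places within 1 of the centre. So $\|Ax\|_\infty\le D^*$, proving Proposition 8 in the dense case.

### 6.5 Repair in the sparse case

Here $V\le(\log m)^{2000}$ and $t=\lambda m/n\le2V/\eta$. For a set $B$ of rows, let $\nu_j(B)$ be the number of ones of column $j$ in $B$. Put $e(B)=\sum_j(\nu_j(B)-1)_+$. We claim that whp
$$e(B)<\tfrac32|B|\qquad\text{whenever }1\le|B|\le8mV^{-10}.\tag{12}$$

Let $|B|=b$ and $\Gamma=m/(b\lambda t)\ge1$. We have $\mathbb E\binom{\nu_j}l\le(bp)^l/l!$ and $\Gamma bp=1/\lambda\le1$. Therefore
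$$\mathbb E\,\Gamma^{(\nu_j-1)_+}\le1+\sum_{l\ge2}\Gamma^{l-1}\frac{(bp)^l}{l!}\le1+\Gamma(bp)^2=1+\frac bn .$$
So $\mathbb P(e(B)\ge3b/2)\le e^b\Gamma^{-3b/2}$. The expected number of sets of size $b$ violating (12) is thus at most
$$\big(e^2(\lambda t)^{3/2}\sqrt{b/m}\big)^b\le\big(V^4\sqrt{b/m}\big)^b.$$
The last base is at most $\frac12$ throughout the range, and is $o(1)$ for $b\le\sqrt m$. Summing over $b$ proves (12).

Let $B_0$ consist of the skipped rows and the last $k_0$ rows, so $|B_0|\le2mV^{-10}$. Start with $B=B_0$. While some row outside $B$ has at least two ones in columns that meet $B$, add it to $B$. Each addition raises $e(B)$ by at least 2. After $3|B_0|$ additions we would have $e(B)\ge\frac32|B|$. So by (12) the procedure stops with $|B|<4|B_0|$.

For every nonempty $B'\subseteq B$,
$$\sum_{j:\,\nu_j(B')\ge2}\nu_j(B')\le2e(B')<3|B'|.$$
Hence some row of $B'$ shares at most two columns with the rest of $B'$. We can therefore order $B$ so that each row shares at most two columns with the earlier rows.

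Erase the colours of all columns meeting $B$, and recolour them row by row in this order. When a row is reached, at most two of its elements are already coloured. So we can give it discrepancy at most 2. Each row outside $B$ was accepted and contains at most one recoloured element, so its sum changes by at most 2. The resulting colouring has discrepancy at most $D^*+2$. This completes the proofs of Proposition 8 and Theorem 3. ∎

## 7. Proof of Theorem 1

Given all columns but the last, at most one choice of the last column makes every row sum even. So $\operatorname{disc}A\ge1$ with probability at least $1-1/m$. This gives the lower bound whenever $\Delta=O(1)$.

**The case $n\le m$.** The upper bounds follow from Proposition 4 and the trivial bound $\operatorname{herdisc}A\le n$. The failure event contributes at most $n/m^2$ to the expectation.

For the lower bound, put $b_0=\min\{n,L/\log(2+L/\lambda)\}$. If $\lambda\le L$, then $\Delta\asymp b_0$. If $\lambda>L$, then $b_0\ge L/2$ and $\Delta=O(\sqrt{\lambda L})$.

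Suppose $b_0<24$. Then either $\Delta=O(1)$, or $L\le48$ and $\Delta=O(\sqrt\lambda)$. In the latter case, either $V$ is bounded and again $\Delta=O(1)$, or Theorem 3 with $\varepsilon=e^{-47}$ gives $\operatorname{disc}A=\Omega(\sqrt\lambda)$.

Suppose $b_0\ge24$, so that $L\ge2$. Put $b=\lfloor b_0/24\rfloor\le L$. Split the steps of the variable $Y$ of Lemma 5 into $b$ blocks, each with at least $n/(4b)$ steps. A block sum $S$ is symmetric and integer-valued. It has variance $v\ge\lambda/(4b)$ and fourth moment at most $v+3v^2$. By the Paley–Zygmund inequality,
$$\mathbb P\big(S\ge\max\{1,\sqrt{v/2}\}\big)\ge\frac1{8(3+1/v)}\ge(2+L/\lambda)^{-6}.$$
With $d=\max\{b,\sqrt{\lambda b/8}\}=\Omega(\Delta)$, this gives
$$\mathbb P(Y\ge d)\ge(2+L/\lambda)^{-6b}\ge e^{-L/4}\ge\sqrt{n/m}.$$
By Lemma 5, $\mathbb P(\operatorname{disc}A<d)\le2^ne^{-\sqrt{nm}}=o(1)$.

**The case $n>m$.** Here $\kappa\asymp2^{-n/m}$. If $V\ge V_0$, Theorem 3 with $\varepsilon=\frac12$, together with $\operatorname{disc}A\ge1$, gives $\operatorname{disc}A=\Theta(\Delta)$. If $V<V_0$, then $t\le\lambda=O(1)$, and the Beck–Fiala bound $2t-1$ [BF] suffices.

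Finally, the first $m$ columns have discrepancy $\Omega(\sqrt t)$ whp, by the case $n=m$. The Komlós theorem [KL, Theorem 1.2] says that vectors of Euclidean norm at most 1 have a signed sum of $\ell_\infty$-norm at most 36. Hence $\operatorname{herdisc}A\le36\sqrt t$. ∎

**Remark ($t>m/2$).** For $n\le m$ and $m/2<t<m$, Theorem 1 holds with $m-t$ in place of $t$. Let $\bar A$ be the complementary matrix. For the upper bound, run the proof of Proposition 4 on $\bar A$ and also protect the all-ones row, for which (F4) leaves room. For the lower bound, $t|\sum_jx_j|\le m\|Ax\|_\infty$ gives $\operatorname{disc}\bar A\le3\operatorname{disc}A$.

## References

- [ALS] E. Abbe, S. Li, A. Sly, *Proof of the contiguity conjecture and lognormal limit for the symmetric perceptron*, FOCS 2021; numbering as in arXiv:2102.13069.
- [AN] D. J. Altschuler, J. Niles-Weed, *The discrepancy of random rectangular matrices*, Random Structures Algorithms 60 (2022).
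- [APZ] B. Aubin, W. Perkins, L. Zdeborová, *Storage capacity in symmetric binary perceptrons*, J. Phys. A 52 (2019).
- [BF] J. Beck, T. Fiala, *"Integer-making" theorems*, Discrete Appl. Math. 3 (1981).
- [BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
- [BM] N. Bansal, R. Meka, *On the discrepancy of random low degree set systems*, Random Structures Algorithms 57 (2020).
- [EL] E. Ezra, S. Lovett, *On the Beck–Fiala conjecture for random set systems*, arXiv:1511.00583.
- [FS] C. Franks, M. Saks, *On the discrepancy of random matrices with many columns*, arXiv:1807.04318.
- [JP] K. Joag-Dev, F. Proschan, *Negative association of random variables, with applications*, Ann. Statist. 11 (1983).
- [KL] S. R. Karingula, S. Lovett, *An elementary proof of the Komlós conjecture*, arXiv:2609.20979.
- [LM] S. Lovett, R. Meka, *Constructive discrepancy minimization by walking on the edges*, SIAM J. Comput. 44 (2015).
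- [MMPP] C. MacRury, T. Masařík, L. Pai, X. Pérez-Giménez, *The phase transition of discrepancy in random hypergraphs*, arXiv:2102.07342.
- [Pi] J. Pitman, *Probabilistic bounds on the coefficients of polynomials with only real zeros*, J. Combin. Theory Ser. A 77 (1997).
- [Po] A. Potukuchi, *A spectral bound on hypergraph discrepancy*, arXiv:1907.04117.
- [PX] W. Perkins, C. Xu, *Frozen 1-RSB structure of the symmetric Ising perceptron*, arXiv:2102.05163.
- [S] J. Spencer, *Six standard deviations suffice*, Trans. Amer. Math. Soc. 289 (1985).
- [T] M. Talagrand, *Intersecting random half cubes*, Random Structures Algorithms 15 (1999).
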